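\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,cite}

\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\sign}{\mathop{\rm sign}\nolimits}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\w}{\widetilde}
\newcommand{\G}{\Gamma}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\kL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The Muskat problem with two interfaces]{A short proof of well-posedness for the Muskat problem with two interfaces}
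\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[hidelinks]{hyperref}

\begin{document}

\begin{abstract}
We consider two fluid layers in a porous medium, with air above them and a prescribed pressure at the bottom.
Escher, Matioc, and Matioc showed that the problem is well-posed near flat interfaces, provided that each interface carries surface tension or satisfies a generalised Rayleigh-Taylor condition.
We give a short proof of their theorem, including the regularity of the flow.
Subtracting a uniform flow puts the equation in a form from which its parabolic part can be read off.
The rest needs only the Dirichlet problem in a flat strip, one kernel estimate, and the implicit function theorem.
\end{abstract}

\maketitle

\section{Introduction}

The Muskat problem describes how one fluid displaces another in a porous medium.
It has been known since the linear analysis of Saffman and Taylor \cite{ST} that, without surface tension, one sign condition decides whether short waves on a flat interface are damped or amplified.
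For the nonlinear problem with one interface, solutions have been constructed by Newton iteration \cite{Y}, energy estimates \cite{Ambr,CCG}, abstract parabolic theory \cite{EM,M}, paradifferential calculus \cite{NP}, and Schauder-type estimates in critical spaces \cite{CHN1,CHN2}.

Escher, Matioc, and Matioc \cite{EMM} studied a periodic flow with two interfaces: one lies between a lower fluid $-$ and an upper fluid $+$, the other between the fluid $+$ and air.
Let $\mu_\pm$ be the viscosities, $\rho_\pm$ the densities, and $g$ the gravity constant.
If the potential $b$ prescribed at the bottom is close to a constant $c$, their generalised Rayleigh-Taylor condition asks that
\begin{equation}\label{eq:theta}
\theta_1:=g(\rho_--\rho_+)-\frac{\mu_+-\mu_-}{\mu_++\mu_-}(c-g\rho_+),\qquad
\theta_2:=\frac{c\mu_++g\rho_+\mu_-}{\mu_++\mu_-}
\end{equation}
be positive.
Their main theorem states that the problem is well-posed for small initial data under this condition, and that surface tension at an interface makes the corresponding inequality unnecessary.

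The proof in \cite{EMM} differentiates a composition of elliptic solution operators and computes the four entries of the derivative.
It then combines a multiplier theorem of Marcinkiewicz type, a generation theorem for operator matrices \cite{Am}, continuous interpolation of small H\"older spaces, and the theory of fully nonlinear parabolic equations \cite{DG,L}.
Escher, Matioc, and Walker \cite{EMW} later treated large data, which we do not consider.
They use the same abstract theory, together with the Agmon-Douglis-Nirenberg estimates and a localisation argument.
The analysis of three unconfined layers in \cite{BM} also relies on \cite{L}.

In this paper we prove the theorem of \cite{EMM} without these tools.
The argument rests on two observations.
First, the potential of a uniform vertical flow is harmonic in every domain, and it moves every graph with the same vertical speed $V$.
If we subtract it \emph{before} flattening the domains, the pair $Z$ of interfaces is seen to solve the exact equation
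\[
\p_tZ=(V,V)-\cN(Z)P(Z)-\cM(Z)(b-c),
\]
where $\cN(Z)$ and $\cM(Z)$ are linear operators and $P$ is explicit, with $P(0)=0$.
The numbers $\theta_1,\theta_2$ are coefficients of $P$, and no derivative of a solution operator has to be computed.
Second, one elementary estimate inverts the linearised problem along every path in a small ball, on time intervals of any length.
Uniqueness follows at once, and a single application of the implicit function theorem gives both the existence and the regularity of the flow.

The individual devices are known.
Passing to the frame of a uniform flow is classical for unbounded layers \cite{ST}, and $\theta_1$ corresponds to the constant $\Theta$ of \cite{M}.
Formulations by Dirichlet-Neumann operators are used, for instance, in \cite{NP}.
Solving for both potentials at once and reflecting one layer onto the other is taken from \cite{EMW}.
Lemma \ref{L:kernel} is a concrete case of the maximal regularity of \cite{DG}, and we prove it by the usual heat kernel argument; see \cite{Br,CHN1} for related estimates.
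Obtaining existence by delaying the error of an approximate solution is an argument of Hamilton \cite{H}.
The regularity in time comes from Angenent's parameter trick \cite{An}, localised as in \cite{EPS}.
Our contribution is the short route that they provide together.

Section 2 contains the model and the theorem.
In Section 3 we derive the evolution equation and identify its leading part, and in Section 4 we solve it.
The elliptic problem for flat interfaces is treated in the Appendix.

\section{The mathematical model and the main result}

Let $\s:=\R/2\pi\mathbb Z$ and fix $\alpha\in(0,1)$.
The small H\"older space $h^{j+\alpha}(\s)$ is the closure of $C^\infty(\s)$ in the norm $\|\cdot\|_{j+\alpha}$ of $C^{j+\alpha}(\s)$, and $[\,\cdot\,]_\alpha$ is the H\"older seminorm.
For a domain $\Omega\subset\s\times\R$ between two disjoint $C^2$ graphs, $h^{j+\alpha}(\Omega)$ is the closure of $C^\infty(\overline\Omega)$ in $C^{j+\alpha}(\overline\Omega)$; in \cite{EMM} it is called $\mbox{\it buc}^{j+\alpha}(\Omega)$.

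A pair $Z=(f,h)$ of functions on $\s$ with $|f|,|h|<1/2$ determines the interfaces $\G(f):=[y=f(x)]$ and $\G(h):=[y=1+h(x)]$, and the layers
\[
\Omega_-(Z):=[-1<y<f(x)],\qquad \Omega_+(Z):=[f(x)<y<1+h(x)].
\]
Functions on a graph are regarded as functions of $x\in\s$.
We write
\[
\kappa(f):=\frac{f''}{(1+f'^2)^{3/2}},\qquad
\B_fu:=(\p_yu-f'\p_xu)|_{\G(f)}=\sqrt{1+f'^2}\,\p_\nu u,
\]
and likewise for $h$.
Given the permeability $k>0$, the viscosities $\mu_\pm>0$, and the surface tension coefficients $\gamma_w,\gamma_d\geq0$, the problem reads
\begin{equation}\label{eq:S}
\left\{\begin{array}{rcll}
\Delta u_\pm&=&0&\text{in }\Omega_\pm(Z),\\[.5ex]
u_+-u_-&=&g(\rho_+-\rho_-)f+\gamma_w\kappa(f)&\text{on }\G(f),\\[.5ex]
u_+&=&g\rho_+(1+h)-\gamma_d\kappa(h)&\text{on }\G(h),\\[.5ex]
u_-&=&b&\text{on }[y=-1],\\[.5ex]
\p_tf&=&-k\mu_\pm^{-1}\B_fu_\pm,&\\[.5ex]
\p_th&=&-k\mu_+^{-1}\B_hu_+,&\\[.5ex]
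Z(0)&=&Z_0.&
\end{array}\right.
\end{equation}
Put $(\gamma_1,\gamma_2):=(\gamma_w,\gamma_d)$. Let $r_i:=3$ if $\gamma_i>0$ and $r_i:=1$ if $\gamma_i=0$, and set
\begin{gather*}
E_1:=h^{r_1+1+\alpha}(\s)\times h^{r_2+1+\alpha}(\s),\quad H:=(h^{2+\alpha}(\s))^2,\quad E_0:=(h^{1+\alpha}(\s))^2,\\
\E_1:=C([0,T],E_1)\cap C^1([0,T],E_0),\qquad \E_0:=C([0,T],E_0).
\end{gather*}
Thus $E_1\hookrightarrow H\hookrightarrow E_0$.
A \emph{classical H\"older solution} on $[0,T]$ consists of $Z\in\E_1$, with $|f|,|h|<1/2$, and of potentials $u_\pm(t)\in h^{2+\alpha}(\Omega_\pm(Z(t)))$, such that \eqref{eq:S} holds pointwise.
The potentials will be determined by $Z$ and $b$, so we also call $Z$ the solution.

\begin{thm}[\cite{EMM}]\label{T:main}
Let $\gamma_w,\gamma_d\geq0$ and $c\in\R$.
Assume that $\theta_1>0$ if $\gamma_w=0$, and that $\theta_2>0$ if $\gamma_d=0$.
There are open neighbourhoods of zero $\cO\subset E_1$ and $\cO_0\subset h^{2+\alpha}(\s)$, with
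\[
\cO_0=h^{2+\alpha}(\s)\qquad\text{if }\gamma_w\gamma_d>0,
\]
such that the following holds for every $b\in C([0,\infty),c+\cO_0)$.
\begin{itemize}
\item[$(i)$] For each $Z_0\in\cO$, problem \eqref{eq:S} has a unique maximal classical H\"older solution $\cF(\cdot;Z_0):[0,T(Z_0))\to\cO$.
Any classical H\"older solution starting at $Z_0$ agrees with it as long as both exist.
\item[$(ii)$] The set $\cD:=\{(t,Z_0)\,:\,Z_0\in\cO,\ 0<t<T(Z_0)\}$ is open, and $\cF:\cD\to E_1$ is as regular as $b$.
More precisely, let $n\in\{0,1,2,\dots,\infty,\omega\}$, where $C^\omega$ means real analytic.
If $b$ is of class $C^n$ on an open interval $J\subset(0,\infty)$, then $\cF$ is of class $C^n$ on $\cD\cap(J\times\cO)$.
\end{itemize}
\end{thm}

\begin{rem}
For $\gamma_w\gamma_d>0$ this is Theorem 2.1 of \cite{EMM}, in the numbering of the arXiv version.
In that case $b$ is arbitrary and $\cO$ does not depend on it.
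The other three cases are Remark 2.2 there.
The stability and bifurcation results of \cite{EMM} are not the subject of this paper.
\end{rem}

We take the following textbook facts for granted.
\begin{itemize}
\item[(A)] A function of class $C^{j+\alpha}$ lies in $h^{j+\alpha}$ exactly when its derivatives of order $j$ have modulus of continuity $o(\delta^\alpha)$.
These spaces are Banach algebras, and Fej\'er means converge in $h^{j+\alpha}(\s)$.
For every $\delta>0$ we have $\|u\|_{2+\alpha}\leq\delta\|u\|_{4+\alpha}+C_\delta\|u\|_{1+\alpha}$.
\item[(B)] For a flat strip $\Sigma=\s\times(y_0,y_1)$, the map $v\mapsto(\Delta v,v|_{\p\Sigma})$ is an isomorphism from $h^{2+\alpha}(\Sigma)$ onto $h^\alpha(\Sigma)\times(h^{2+\alpha}(\s))^2$.
As $\Sigma$ is conformally an annulus, this is \cite[Theorem 6.14]{GT} in the usual H\"older spaces.
It passes to the small ones because smooth data give smooth solutions \cite[Theorem 6.19]{GT}.
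\item[(C)] The implicit function theorem \cite[\S15]{D}: if a map $\mathcal H(z,\zeta)$ between Banach spaces is analytic near a zero $(z_*,\zeta_*)$ and $\p_z\mathcal H(z_*,\zeta_*)$ is an isomorphism, then $\mathcal H(z,\zeta)=0$ has an analytic solution $z=z(\zeta)$ near $\zeta_*$ with $z(\zeta_*)=z_*$.
\end{itemize}

\section{The evolution equation}

For $p=(p_1,p_2)\in H$ and $\beta\in h^{2+\alpha}(\s)$ we consider the linear problem
\begin{equation}\label{eq:T}
\left\{\begin{array}{rcll}
\Delta w_\pm&=&0&\text{in }\Omega_\pm(Z),\\[.5ex]
\mu_+^{-1}\B_fw_+-\mu_-^{-1}\B_fw_-&=&0&\text{on }\G(f),\\[.5ex]
w_--w_+&=&p_1&\text{on }\G(f),\\[.5ex]
w_+&=&p_2&\text{on }\G(h),\\[.5ex]
w_-&=&\beta&\text{on }[y=-1].
\end{array}\right.
\end{equation}
Let $\Lambda$ be the Fourier multiplier with symbol $|m|$, and put $k_1:=k/(\mu_++\mu_-)$ and $k_2:=k/\mu_+$.

\begin{lemma}\label{L:N}
For $Z$ in a small open ball $\W\subset H$ about $0$, problem \eqref{eq:T} has a unique solution $w_\pm\in h^{2+\alpha}(\Omega_\pm(Z))$.
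The formula
\[
\cN(Z)p+\cM(Z)\beta:=k\mu_+^{-1}(\B_fw_+,\B_hw_+)
\]
defines analytic maps $\cN:\W\to\kL(H,E_0)$ and $\cM:\W\to\kL(h^{2+\alpha}(\s),E_0)$.
Moreover,
\begin{equation}\label{eq:N0}
\cN(0)=\diag(k_1\Lambda,k_2\Lambda)+\cR,
\end{equation}
where $\cR$ is the convolution with a smooth matrix-valued function.
In particular, $\Lambda\in\kL(h^{2+\alpha}(\s),h^{1+\alpha}(\s))$.
\end{lemma}

\begin{proof}
We map the strip $\Omega:=\s\times(0,1)$ onto $\Omega_\pm(Z)$ by $\phi_\pm(x,y):=(x,\eta_\pm(x,y))$, where
\[
\eta_+:=(1-y)f+y(1+h),\qquad \eta_-:=(1-y)f-y.
\]
By (A) and the chain rule, $w_\pm\in h^{2+\alpha}(\Omega_\pm(Z))$ if and only if $v_\pm:=w_\pm\circ\phi_\pm\in h^{2+\alpha}(\Omega)$.
The derivatives $\p_x$ and $\p_y$ are transformed into
\[
\p_x-\frac{\p_x\eta_\pm}{\p_y\eta_\pm}\,\p_y\qquad\text{and}\qquad\frac{1}{\p_y\eta_\pm}\,\p_y.
\]
Their coefficients are analytic functions of $Z\in H$ near $0$, with values in the Banach algebra $h^{1+\alpha}(\Omega)$.
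Hence the left-hand sides of \eqref{eq:T} define a bounded linear operator
\[
\T(Z):(h^{2+\alpha}(\Omega))^2\to(h^\alpha(\Omega))^2\times h^{1+\alpha}(\s)\times(h^{2+\alpha}(\s))^3
\]
which is analytic in $Z$, and so is the operator $v_+\mapsto(\B_fw_+,\B_hw_+)\in E_0$.
In the Appendix we check that $\T(0)$ is invertible and that \eqref{eq:N0} holds.
By the Neumann series, $\T(Z)^{-1}$ exists and is analytic near $Z=0$.
\end{proof}

We now subtract the uniform flow.
Let $V:=k(c-g\rho_+)/(\mu_++\mu_-)$ and
\[
u_-^*:=c-\frac{\mu_-V}{k}(1+y),\qquad u_+^*:=g\rho_++\frac{\mu_+V}{k}(1-y).
\]
These functions are harmonic and agree at $y=0$. For every $Z$ they satisfy
\begin{gather*}
-k\mu_\pm^{-1}\B_fu^*_\pm=-k\mu_+^{-1}\B_hu_+^*=V,\\
(u_-^*-u_+^*)|_{\G(f)}=\frac{(\mu_+-\mu_-)V}{k}f,\qquad u_+^*|_{\G(h)}=g\rho_+-\frac{\mu_+V}{k}h.
\end{gather*}
By \eqref{eq:theta}, $\theta_1=g(\rho_--\rho_+)-(\mu_+-\mu_-)V/k$ and $\theta_2=g\rho_++\mu_+V/k$.
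Therefore the first four lines of \eqref{eq:S}, together with the equality of the two expressions for $\p_tf$, say precisely that $w_\pm:=u_\pm-u_\pm^*$ solves \eqref{eq:T} with $\beta=b-c$ and
\[
p=P(Z):=\big(\theta_1f-\gamma_1\kappa(f),\ \theta_2h-\gamma_2\kappa(h)\big).
\]
Consequently, a function $Z\in\E_1$ with values in $\W$ is a classical H\"older solution if and only if
\begin{equation}\label{eq:ABS}
\p_tZ=\Phi(Z,b(t)),\qquad Z(0)=Z_0,
\end{equation}
where
\begin{equation}\label{eq:Phi}
\Phi(Z,b):=(V,V)-\cN(Z)P(Z)-\cM(Z)(b-c).
\end{equation}
The map $P:E_1\to H$ is analytic, and hence so is $\Phi:(\W\cap E_1)\times h^{2+\alpha}(\s)\to E_0$.

The leading part of $-\p_Z\Phi$ will be
\[
A:=\diag(a_1\Lambda^{r_1},a_2\Lambda^{r_2}),\qquad
a_i:=\begin{cases}k_i\gamma_i&\text{if }\gamma_i>0,\\ k_i\theta_i&\text{if }\gamma_i=0.\end{cases}
\]
Since $\Lambda^3=-\Lambda\p_x^2$, we have $A\in\kL(E_1,E_0)$.
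The hypothesis of Theorem \ref{T:main} means exactly that $a_1,a_2>0$, and we assume this from now on.

\begin{lemma}\label{L:lead}
Given $\e>0$, there are an open ball $\cO\subset\W\cap E_1$ about $0$ in $E_1$ and an open neighbourhood $\cO_0$ of $0$ in $h^{2+\alpha}(\s)$, equal to the whole space if $\gamma_1\gamma_2>0$, with the following property.
For $Z\in\cO$ and $b\in c+\cO_0$, the operator $B=\p_Z\Phi(Z,b)$ satisfies
\begin{equation}\label{eq:small}
\|(A+B)Y\|_{E_0}\leq\e\|Y\|_{E_1}+K\|Y\|_{E_0}\qquad\text{for all }Y\in E_1.
\end{equation}
The constant $K$ is uniform for $Z\in\cO$ and $b$ in bounded subsets of $c+\cO_0$.
\end{lemma}

\begin{proof}
Let $\Psi(Z):=\cN(Z)P(Z)$. By \eqref{eq:Phi},
\[
(A+B)Y=\big(A-\p\Psi(0)\big)Y+\big(\p\Psi(0)-\p\Psi(Z)\big)Y-\p\cM(Z)[Y](b-c).
\]
We bound each of the three terms as in \eqref{eq:small}, with $\e/3$ in place of $\e$.

Since $P(0)=0$, we have $\p\Psi(0)=\cN(0)\p P(0)$, where $\p P(0)=\diag(\theta_i+\gamma_i\Lambda^2)$.
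So \eqref{eq:N0} gives
\[
\p\Psi(0)-A=\cR\,\p P(0)+\diag\big(\sign(\gamma_i)k_i\theta_i\Lambda\big),\qquad\text{with }\sign(0)=0.
\]
The first operator on the right is bounded on $E_0$.
The second acts only on those components $Y_i$ which $E_1$ measures in $h^{4+\alpha}(\s)$, and $\|\Lambda Y_i\|_{1+\alpha}\leq C\|Y_i\|_{2+\alpha}$.
The inequality in (A) thus bounds the first term.

By continuity we can choose $\cO$ so small that, for $Z\in\cO$, the second term is at most $(\e/3)\|Y\|_{E_1}$ and the third is at most $C\|b-c\|_{2+\alpha}\|Y\|_H$.
This choice does not involve $b$.
If $\gamma_1\gamma_2>0$, we apply the inequality in (A) to $\|Y\|_H$, and only $K$ depends on the size of $b$.
Otherwise we take for $\cO_0$ a sufficiently small ball.
\end{proof}

\section{Linear estimates and well-posedness}

The next lemma contains the only parabolic estimate that we need.

\begin{lemma}\label{L:kernel}
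Given $T>0$, $\lambda\geq1$, $F\in\E_0$, and $Y_0\in E_1$, the problem
\[
\p_tY+(A+\lambda)Y=F,\qquad Y(0)=Y_0,
\]
has a unique solution $Y=S_\lambda(F,Y_0)\in\E_1$. With $M$ independent of $T$ and $\lambda$,
\begin{equation}\label{eq:MR}
\max_{[0,T]}\|Y\|_{E_1}+\lambda\|Y\|_{\E_0}\leq M\big(\|F\|_{\E_0}+\lambda\|Y_0\|_{E_1}\big).
\end{equation}
\end{lemma}

\begin{proof}
The two components decouple, so we consider one of them and write $A=a\Lambda^r$.
Uniqueness follows by taking Fourier coefficients.
For the rest we may assume that $Y_0$ and $F$ are trigonometric polynomials in $x$, the coefficients of $F$ being continuous in $t$.
Indeed, such data are dense by (A), and \eqref{eq:MR} together with the equation controls the norm of $Y$ in $\E_1$.

Let
\[
G(x):=\frac1{2\pi}\int_\R e^{ix\xi-a|\xi|^r}\,d\xi,\qquad G_s(x):=s^{-1/r}G(s^{-1/r}x).
\]
For $j\geq0$, the function $\xi^je^{-a|\xi|^r}$ is continuous, and on each closed half-line it is smooth with rapidly decreasing derivatives.
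Two integrations by parts give $|G^{(j)}(x)|\leq C_j(1+x^2)^{-1}$.
By Fourier inversion, convolution with $G_s$ over $\R$ multiplies $e^{imx}$ by $e^{-as|m|^r}$. The solution is therefore
\[
Y(t)=e^{-\lambda t}G_t*Y_0+I(t),\qquad I(t):=\int_0^te^{-\lambda s}G_s*F(t-s)\,ds.
\]
Because $\|G_s\|_{L_1(\R)}$ does not depend on $s$, the first summand obeys \eqref{eq:MR}, and $\lambda\|I(t)\|_{1+\alpha}\leq C\|F\|_{\E_0}$.
For periodic functions $\|u\|_{r+1+\alpha}\leq C(\|u\|_\infty+[\p_x^{r+1}u]_\alpha)$, so it remains to bound $[\p_x^{r+1}I(t)]_\alpha$.

For $j\geq1$ we have $\int_\R G^{(j)}=0$ and $\int_\R|z|^\alpha|G^{(j)}(z)|\,dz<\infty$. Hence
\begin{align*}
|\p_x^j(G_s*\varphi)(x)|&=s^{-j/r}\Big|\int_\R G^{(j)}(z)\big(\varphi(x-s^{1/r}z)-\varphi(x)\big)\,dz\Big|\\
&\leq Cs^{(\alpha-j)/r}[\varphi]_\alpha.
\end{align*}
Given $\delta>0$, we apply this to $\varphi=\p_xF(t-s)$.
For $s\leq\delta^r$ we take $j=r$, and for $s>\delta^r$ we take $j=r+1$ and use the mean value theorem. This yields
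\begin{align*}
&|\p_x^{r+1}I(t,x+\delta)-\p_x^{r+1}I(t,x)|\\
&\qquad\leq C\|F\|_{\E_0}\Big(\int_0^{\delta^r}s^{\alpha/r}\,\frac{ds}s+\delta\int_{\delta^r}^\infty s^{(\alpha-1)/r}\,\frac{ds}s\Big)
=\frac{Cr\,\delta^\alpha}{\alpha(1-\alpha)}\|F\|_{\E_0}.\qedhere
\end{align*}
\end{proof}

We now fix $\e:=1/(2M)$.

\begin{lemma}\label{L:iso}
Let $T>0$ and $B\in C([0,T],\kL(E_1,E_0))$.
If all the operators $B(t)$ satisfy \eqref{eq:small} with the same $K$, then
\[
\E_1\to\E_0\times E_1,\qquad Y\mapsto(\p_tY-BY,\,Y(0)),
\]
is an isomorphism.
\end{lemma}

\begin{proof}
Let $\lambda:=\max\{1,K/\e\}$.
By Lemma \ref{L:kernel}, each $Y\in\E_1$ with $Y(0)=Y_0$ has the form $Y=e^{\lambda t}S_\lambda(U,Y_0)$ for a unique $U\in\E_0$.
The equation $\p_tY-BY=F$ then becomes
\[
U=e^{-\lambda t}F+(A+B)S_\lambda(U,Y_0).
\]
By \eqref{eq:small} and \eqref{eq:MR}, the right-hand side is a contraction in $U\in\E_0$, with constant $\e M=1/2$.
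The bounded operator in the statement is therefore bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Take $\cO$ and $\cO_0$ from Lemma \ref{L:lead}, and let $b\in C([0,\infty),c+\cO_0)$.
Note that $b$ is bounded on compact intervals.

\smallskip
\noindent\emph{Uniqueness.}
Let $Z,\w Z\in\E_1$ be $\cO$-valued solutions of \eqref{eq:ABS}.
As $\cO$ is convex, $Y:=\w Z-Z$ solves
\[
\p_tY=BY,\quad Y(0)=0,\qquad\text{where }B:=\int_0^1\p_Z\Phi(Z+sY,b)\,ds.
\]
Averaging preserves \eqref{eq:small}, so $Y=0$ by Lemma \ref{L:iso}.
If $\w Z$ is an arbitrary classical H\"older solution on $[0,T]$ starting at $Z_0$, it cannot leave $\cO$: at the first exit time it would, by continuity, still be equal to $Z$.

\smallskip
\noindent\emph{The implicit function theorem.}
We embed \eqref{eq:ABS} in the family
\begin{equation}\label{eq:family}
\p_tZ-q\,\Phi(Z,\w b)-F=0,\qquad Z(0)-Z_0=0,
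\end{equation}
with parameters
\[
(q,\w b,F,Z_0)\in C([0,T],\R)\times C([0,T],h^{2+\alpha}(\s))\times\E_0\times E_1.
\]
The unknown $Z$ ranges over the open set of $\cO$-valued elements of $\E_1$.
The left-hand sides of \eqref{eq:family} form an analytic map of all these variables into $\E_0\times E_1$.
Indeed, the range of a path $(Z,\w b)$ is compact, so the Taylor series of $\Phi$ at its points have a common radius of convergence and common bounds.
For $q=1$ and $\w b=b$, the derivative with respect to $Z$ is
\[
Y\mapsto(\p_tY-\p_Z\Phi(Z,b)Y,\,Y(0)),
\]
an isomorphism by Lemmas \ref{L:lead} and \ref{L:iso}. Thus (C) gives:
\begin{itemize}
\item[$(*)$] Let $Z_*\in\E_1$ be any $\cO$-valued path, and $F_*:=\p_tZ_*-\Phi(Z_*,b)$.
For all parameters near $(1,b,F_*,Z_*(0))$, problem \eqref{eq:family} has an $\cO$-valued solution $\mathcal Z(q,\w b,F,Z_0)\in\E_1$, which depends analytically on them.
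\end{itemize}

\smallskip
\noindent\emph{Existence.}
Given $Z_0\in\cO$, let $Z_*:=S_1\big((A+1)Z_0+\Phi(Z_0,b(0)),Z_0\big)$, with $T>0$ so small that $Z_*$ stays in $\cO$.
Then $Z_*(0)=Z_0$ and $F_*(0)=0$.
The delayed functions $F_\tau(t):=F_*(\max\{t-\tau,0\})$ vanish on $[0,\tau]$ and converge to $F_*$ in $\E_0$ as $\tau\searrow0$.
For small $\tau>0$, the function $\mathcal Z(1,b,F_\tau,Z_0)$ is therefore defined, and it solves \eqref{eq:ABS} on $[0,\tau]$.

Let $T(Z_0)$ be the supremum of all $T$ for which \eqref{eq:ABS} has an $\cO$-valued solution on $[0,T]$.
By uniqueness these solutions fit together to a solution $\cF(\cdot;Z_0)$ on $[0,T(Z_0))$.

\smallskip
\noindent\emph{Regularity and maximality.}
Let $b$ be of class $C^n$ on $J$, and let $Z_*$ be an $\cO$-valued solution on $[0,T]$ with $T\in J$. Now $F_*=0$.
Choose $\chi\in C^\infty([0,T])$ with support in $J$ and $\chi(T)=1$.
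For small $|\sigma|$, the map $\psi_\sigma(t):=t+\sigma\chi(t)$ is a diffeomorphism from $[0,T]$ onto $[0,T+\sigma]$.
The curve
\[
\sigma\mapsto b\circ\psi_\sigma\in C([0,T],h^{2+\alpha}(\s))
\]
is of class $C^n$, with derivatives $\chi^j\,(b^{(j)}\circ\psi_\sigma)$, understood as zero off the support of $\chi$ when $j\geq1$.
For $n\leq\infty$ this follows from uniform continuity on compact subsets of $J$, and for $n=\omega$ from the bounds $\|b^{(j)}\|_{2+\alpha}\leq C^{j+1}j!$ on such sets.

Hence $(*)$ applies to the parameters $(1+\sigma\chi',b\circ\psi_\sigma,0,Z_0)$ for all $(\sigma,Z_0)$ near $(0,Z_*(0))$.
By the chain rule, the corresponding solution of \eqref{eq:family}, composed with $\psi_\sigma^{-1}$, solves \eqref{eq:ABS} on $[0,T+\sigma]$.
Since $\sigma$ ranges over an open interval, we obtain $T+\sigma<T(Z_0)$ and
\[
\cF(T+\sigma;Z_0)=\mathcal Z(1+\sigma\chi',b\circ\psi_\sigma,0,Z_0)(T).
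\]
The right-hand side is a $C^n$ function of $(\sigma,Z_0)$ with values in $E_1$.
Finally, the choice $n=0$, $J=(0,\infty)$ is always admissible.
It shows that $\cD$ is open, and that every $\cO$-valued solution on a compact interval can be continued, so that $\cF(\cdot;Z_0)$ is maximal.
\end{proof}

\section{Appendix}

It remains to verify the two facts about flat interfaces used in Lemma \ref{L:N}.
For $Z=0$ we have $v_\pm(x,y)=w_\pm(x,\pm y)$, and the components of $\T(0)(v_+,v_-)$ are
\[
\Delta v_\pm,\qquad \p_y\Big(\frac{v_+}{\mu_+}+\frac{v_-}{\mu_-}\Big)\Big|_{y=0},\qquad (v_--v_+)|_{y=0},\qquad v_\pm|_{y=1}.
\]

\subsection{The operator $\T(0)$}
In the unknowns $v_--v_+$ and $v:=v_+/\mu_++v_-/\mu_-$ the system decouples.
The first unknown solves a Dirichlet problem in $\Omega$, to which (B) applies.
The second solves a problem of the form
\[
\Delta v=F\in h^\alpha(\Omega),\qquad \p_yv|_{y=0}=q\in h^{1+\alpha}(\s),\qquad v|_{y=1}=\varphi\in h^{2+\alpha}(\s).
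\]
After subtracting $\frac12\int_{x-y}^{x+y}q(s)\,ds\in h^{2+\alpha}(\Omega)$ from $v$, we may assume that $q=0$.
Extend $F$ evenly in $y$, and solve the Dirichlet problem in $\s\times(-1,1)$ with the value $\varphi$ on both boundary circles.
The solution is unique, hence even in $y$, and its restriction to $\Omega$ is the required $v$.
If the data vanish, the even extension of any solution is harmonic with zero boundary values, so it is zero.
Thus $\T(0)$ is an isomorphism.

\subsection{The operator $\cN(0)$}
Let $\beta=0$ and $p=(z_1,z_2)e^{imx}$ with constants $z_1,z_2$. The solution of \eqref{eq:T} is given by
\begin{align*}
v_-&=\frac{z\sinh(m(1-y))}{\sinh m}\,e^{imx},\\
v_+&=\frac{(z-z_1)\sinh(m(1-y))+z_2\sinh(my)}{\sinh m}\,e^{imx},
\end{align*}
where the flux condition at $y=0$ fixes
\[
z=\frac{\mu_-}{\mu_++\mu_-}\Big(z_1+\frac{z_2}{\cosh m}\Big).
\]
For $m=0$, all expressions are read as their limits.
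Evaluating $k\mu_+^{-1}\p_yv_+$ at $y=0$ and $y=1$, we find that $\cN(0)$ acts on this mode by the matrix
\[
\frac{k\,m\coth m}{\mu_++\mu_-}
\begin{pmatrix}
1&1/\cosh m\\[.5ex]
1/\cosh m&1+(\mu_-/\mu_+)\tanh^2m
\end{pmatrix}.
\]
It differs from $|m|\diag(k_1,k_2)$ by $O(|m|e^{-|m|})$ as $|m|\to\infty$, so the differences are the Fourier coefficients of a smooth function.
Since $\cN(0)$ is bounded and trigonometric polynomials are dense in $H$, this proves \eqref{eq:N0}.

\begin{thebibliography}{99}

\bibitem{Am} H. Amann, \emph{Linear and Quasilinear Parabolic Problems, Vol. I}, Birkh\"auser, 1995.

\bibitem{Ambr} D. M. Ambrose, Well-posedness of two-phase Hele-Shaw flow without surface tension, \emph{European J. Appl. Math.} \textbf{15} (2004), 597--607.

\bibitem{An} S. B. Angenent, Nonlinear analytic semiflows, \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{115} (1990), 91--107.

\bibitem{BM} J. Bierler and B.-V. Matioc, The multiphase Muskat problem with general viscosities in two dimensions, arXiv:2202.12004.

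\bibitem{Br} A. Brandt, Interior Schauder estimates for parabolic differential- (or difference-) equations via the maximum principle, \emph{Israel J. Math.} \textbf{7} (1969), 254--262.

\bibitem{CHN1} K. Chen, R. Hu, and Q.-H. Nguyen, Schauder-type estimates and well-posedness for nonlocal quasilinear evolution equations in fluid dynamics, arXiv:2604.10682.

\bibitem{CHN2} K. Chen, R. Hu, and Q.-H. Nguyen, Schauder-type estimates and log-critical well-posedness for the two-phase Muskat problem with surface tension, arXiv:2606.12388.

\bibitem{CCG} A. C\'ordoba, D. C\'ordoba, and F. Gancedo, Interface evolution: the Hele-Shaw and Muskat problems, \emph{Ann. of Math.} \textbf{173} (2011), 477--542.

\bibitem{DG} G. Da Prato and P. Grisvard, Equations d'\'evolution abstraites non lin\'eaires de type parabolique, \emph{Ann. Mat. Pura Appl.} \textbf{120} (1979), 329--396.

\bibitem{D} K. Deimling, \emph{Nonlinear Functional Analysis}, Springer, 1985.

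\bibitem{EMM} J. Escher, A.-V. Matioc, and B.-V. Matioc, A generalized Rayleigh-Taylor condition for the Muskat problem, \emph{Nonlinearity} \textbf{25} (2012), 73--92; arXiv:1005.2511.

\bibitem{EM} J. Escher and B.-V. Matioc, On the parabolicity of the Muskat problem: well-posedness, fingering, and stability results, \emph{Z. Anal. Anwend.} \textbf{30} (2011), 193--218.

\bibitem{EMW} J. Escher, B.-V. Matioc, and Ch. Walker, The domain of parabolicity for the Muskat problem, \emph{Indiana Univ. Math. J.} \textbf{67} (2018), 679--737; arXiv:1507.02601.

\bibitem{EPS} J. Escher, J. Pr\"uss, and G. Simonett, A new approach to the regularity of solutions for parabolic equations, in \emph{Evolution Equations}, Lecture Notes in Pure and Appl. Math. 234, Dekker, 2003, 167--190.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

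\bibitem{H} R. S. Hamilton, Three-manifolds with positive Ricci curvature, \emph{J. Differential Geom.} \textbf{17} (1982), 255--306.

\bibitem{L} A. Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, 1995.

\bibitem{M} B.-V. Matioc, Viscous displacement in porous media: the Muskat problem in 2D, \emph{Trans. Amer. Math. Soc.} \textbf{370} (2018), 7511--7556; arXiv:1701.00992.

\bibitem{NP} H. Q. Nguyen and B. Pausader, A paradifferential approach for well-posedness of the Muskat problem, \emph{Arch. Ration. Mech. Anal.} \textbf{237} (2020), 35--100; arXiv:1907.03304.

\bibitem{ST} P. G. Saffman and G. I. Taylor, The penetration of a fluid into a porous medium or Hele-Shaw cell containing a more viscous liquid, \emph{Proc. Roy. Soc. London Ser. A} \textbf{245} (1958), 312--329.

\bibitem{Y} F. Yi, Local classical solution of Muskat free boundary problem, \emph{J. Partial Differential Equations} \textbf{9} (1996), 84--96.

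\end{thebibliography}

\end{document}
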